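# When Are Adaptive Priority Mechanisms Optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which authorities can reach the first-best with a rule that adapts only to head counts? Çelebi and Flynn show that an adaptive priority mechanism (APM) does so when utility is a score index plus a sum of differentiable, concave functions of group counts. We prove the converse, assuming only that utility is continuous and increasing in the score index. In thick markets, some monotone APM is first-best if and only if the authority chooses as if it had such a utility. Some rule based on head counts is first-best if and only if it chooses as if utility were the score index plus a concave function of composition. Both results extend to all markets when group bonuses are smaller than the range of scores, and both can fail otherwise. With several authorities, substitutability is the maximal domain for a unique stable matching.

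## 1 Introduction

A selective school usually publishes its admissions rule before it sees who applies. If it values both high scores and a balanced class, a fixed bonus or reserve will suit some applicant pools and not others. Çelebi and Flynn (2023), henceforth CF, propose letting each applicant's bonus depend on how many members of her group are admitted. Their main theorem shows that one such *adaptive priority mechanism* (APM) selects the best class from every pool, provided that utility is an increasing transformation of

$$\bar s_h+\sum_m u_m(x_m).$$

Here $\bar s_h$ is a score index, $x_m$ is the measure admitted from group $m$, and each $u_m$ is differentiable and concave.

But is this the only kind of authority that an APM can serve? CF allow a joint diversity term $u(x)$ in an appendix, and they argue informally that separability between scores and diversity is essential. They do not prove a converse. In this paper we supply one for a general utility $\xi(\bar s_h,x)$, without assuming smoothness, concavity, or separability.

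**The Exact Domain.** Call a market *thick* if every group has more applicants than there are seats. Theorem 1 shows that, in thick markets, a first-best monotone APM exists if and only if the authority's choices are those of a utility of CF's form. It also treats every other rule whose test for accepting a set of types depends only on the resulting head counts. Such a rule can be first-best if and only if choices are those of $\bar s_h+u(x)$ with $u$ concave.

**Scarce Groups.** Theorem 2 extends both equivalences to all markets when a large enough score advantage outweighs any difference in group. The statement with no such condition is false. We construct a non-concave preference with a first-best monotone APM. We also construct a preference that is equivalent to no separable utility, yet has a first-best APM whose priorities depend on the whole composition. The informal claim that separability is essential is therefore true in thick markets and false in general.

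**Multiple Authorities.** CF also prove that the stable matching is unique under their preferences. Theorem 3 shows that uniqueness requires substitutability. If one authority violates it, a single rival that cares only about scores can produce two stable matchings in a market with full support. Thus uniqueness does not extend to all concave diversity preferences.

**Related Literature.** CF is the closest work, and we cite its results by their numbers in the arXiv version. In a finite model, Çelebi (2023) characterizes additively separable choice by responsiveness, substitutes, and an acyclicity axiom. We instead hold the score index fixed and derive acyclicity from the existence of an optimal rule. Echenique and Yenmez (2015) axiomatize reserves and quotas. Echenique, Mekonnen, and Yenmez (2026) characterize the distributional preferences under which a greedy rule is well behaved when composition takes precedence over merit.

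Our proof uses the classical idea that demand without income effects comes from quasi-linear utility. It also uses cyclic monotonicity (Rockafellar, 1970) and the local-to-global argument of Archer and Kleinberg (2014).

For continuum markets, Azevedo and Leshno (2016) prove uniqueness with fixed priorities. Che, Kim, and Kojima (2019) prove existence under continuous choice, and uniqueness under substitutability with further conditions. The first half of Theorem 3 adapts these arguments, and the converse is our contribution. The maximal-domain theorems of Hatfield and Kojima (2008) and Doğan and Erdil (2026) concern existence in finite markets.

**Outline.** Section 2 gives an example. Section 3 treats one authority and Section 4 treats several. Section 5 concludes. Appendix A contains the proofs.

## 2 What Head Counts Miss: An Example

A school has a unit measure of seats and applicants from two groups. Its utility is $\bar s\,(1+x_1)$, where $\bar s$ is the total admitted score. Suppose that scores have full support and that the groups' cutoffs are $t_1,t_2\in(0,1)$. Utility is log-concave, so the class is optimal exactly when

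$$t_2-t_1=\frac{\bar s}{1+x_1}.$$

Take two pools in which the cutoffs $(0.2,0.6)$ admit measure $1/2$ from each group. In the first, the admitted agents of the two groups have mean scores $(0.4,0.8)$. Then $\bar s=0.6$ and the class is optimal. In the second, the means are $(0.3,0.7)$. Then $\bar s=0.5$ and the school would like fewer agents from group 1.

An APM sees the same counts and the same marginal agents in both pools. If it is right in the first, it is wrong in the second. The obstacle is an income effect: higher scores make the school more willing to pay for diversity.

## 3 The Exact Domain with a Single Authority

### 3.1 Model

An authority assigns a measure $q>0$ of a resource. A type is a pair $(s,m)\in\Theta=[0,1]\times\mathcal M$, where $2\le|\mathcal M|<\infty$. A *state* is a finite measure $F$ on $\Theta$ with a density and total mass at least $q$. Pools may have any such size, as in the proofs of CF's Theorems 2 and 4. Let $F_m$ be the score measure of group $m$ and $z_m$ its mass. The state is *thick* if $z_m>q$ for all $m$. It has *full support* if its density is positive almost everywhere.

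An *allocation* is a Borel set $\mu\subseteq\Theta$ with $F(\mu)=q$. Its *composition* $x$ lists the measure admitted from each group and lies in

$$\Delta=\Big\{x\in\mathbb R_+^{\mathcal M}:\sum_m x_m=q\Big\}.$$

Its score index is $\bar s_h=\int_\mu h(s)\,dF$, where $h$ is continuous and strictly increasing. Statements of uniqueness ignore null sets.

We normalize $h(0)=0$ and $h(1)=1$, measure scores in units of $h$, and write $s$ and $\bar s$ for $h(s)$ and $\bar s_h$. Densities then refer to the image of Lebesgue measure under $h$. We use only that this measure is atomless and has full support. In examples, $h$ is the identity.

**Assumption 1.** *Utility $\xi:[0,q]\times\Delta\to\mathbb R$ is continuous and strictly increasing in $\bar s$.*

**Definition 1 (APM, from CF).** An APM is a family of functions $A_m:[0,q]\times[0,1]\to\mathbb R$. It implements an allocation $\mu$ with composition $x$ if every type in $\mu$ has strictly higher priority $A_m(x_m,s)$ than every type outside $\mu$. It is *monotone* if each $A_m$ is nonincreasing in the count and strictly increasing in the score. A *joint APM* uses priorities $A_m(x,s)$ instead.

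**Definition 2 (Count Rule).** A count rule is a collection $\mathcal E$ of pairs $(\mu,x)$ with $\mu\subseteq\Theta$ and $x\in\Delta$. It implements $\mu$ in state $F$ if $(\mu,x)\in\mathcal E$, where $x$ is the composition of $\mu$ in $F$.

Every APM and every joint APM is a count rule, however irregular its priorities.

**Definition 3 (First-Best and Equivalence).** A rule is *first-best* in a class of states if, in each of them, it implements some allocation and implements only optimal ones. Two utilities are *equivalent* in the class if they have the same optimal allocations in each of its states.

A utility is *separable and concave* if it equals $\bar s+u(x)$ for a concave $u:\mathbb R^{\mathcal M}\to\mathbb R$. It is a *CF utility* if, in addition, $u(x)=\sum_m u_m(x_m)$ with each $u_m$ differentiable and concave.

### 3.2 Separability Is Necessary in Thick Markets

**Theorem 1.** *In the class of thick states:*

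1. *A first-best count rule exists if and only if $\xi$ is equivalent to a separable and concave utility.*
2. *A first-best monotone APM exists if and only if $\xi$ is equivalent to a CF utility.*

The "if" direction of part 2 is CF's Theorem 1. The "only if" direction shows that all of their hypotheses are needed: separability, additivity across groups, concavity, and differentiability. The conclusion has to be about choices, because $\xi$ can be altered at outcomes that are never close to optimal.

The idea behind part 1 is that a count rule cannot see how far admitted agents lie above their cutoffs. We can therefore lower all cutoffs by the same amount while holding the total score fixed, and then push the admitted scores down to the new cutoffs. The optimal composition survives both steps. This rules out income effects and lets us integrate the authority's demand for each group into a concave $u$. For part 2, we use the priorities to split $u$ across groups.

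The necessity of differentiability qualifies CF's Appendix D.3, which treats kinks using left derivatives. Suppose that there are two groups and $u(x)=\frac12\min\{x_1,q/2\}$. Equal shares are optimal both at cutoffs $(0.3,0.7)$ and at cutoffs $(0.4,0.6)$. No single priority order generates both admitted sets, so no APM is first-best under Definition 1. The count rule that we construct for part 1 does handle kinks.

### 3.3 Markets with Scarce Groups

Let $e_m$ be the $m$-th unit vector. The authority has *bounded bonuses* if there is $\kappa\in[0,1)$ such that

$$\xi\big(\bar s+\kappa\varepsilon,\;x+\varepsilon(e_n-e_m)\big)\ge\xi(\bar s,x)$$

for all groups $m,n$ and all $\varepsilon>0$ for which both sides are defined. That is, a score advantage of $\kappa$ makes up for any difference in group.

**Theorem 2.** *If bonuses are bounded, both parts of Theorem 1 hold in the class of all states.*

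The hypothesis cannot be removed.

**Proposition 1.** *With three groups, there are utilities satisfying Assumption 1 of each of the following kinds:*

1. *A continuous monotone APM is first-best in all states, but $\xi$ is not equivalent in all states to any separable and concave utility.*
2. *A joint APM is first-best in all states, but $\xi$ is not equivalent in all states to $\bar s+v(x)$ for any function $v$.*

In both examples, one group always outranks another. The rule never has to price that comparison exactly, which leaves room for non-concavity and for income effects.

### 3.4 Beyond Separability

Theorem 1 concerns authorities that aggregate scores into one index and rules that observe only counts. Relaxing either restriction enlarges the domain. For an allocation $\mu$, let $Q_m(y)$ be the score of the admitted agent of group $m$ who has measure $y$ of admitted members of that group above her.

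**Proposition 2.** *The following hold in every state:*

1. *Any continuous monotone APM $A$ implements exactly one allocation. It is the unique maximizer of the rank-dependent utility*
$$W_A=\sum_m\int_0^{x_m}A_m\big(y,Q_m(y)\big)\,dy.$$
2. *Let $\xi$ be quasi-concave and continuously differentiable, with $\xi_{\bar s}>0$. The priorities $\xi_{\bar s}(\bar s,x)\,s+\xi_{x_m}(\bar s,x)$, evaluated at the admitted class, implement exactly one allocation, and it is optimal.*

Part 1 contains CF's optimality result as the case $A_m(y,s)=s+u_m'(y)$. The formula in part 2 is essentially that of CF's Appendix D.2, where it is treated as dependent on the state and uniqueness is not established. Our addition is that the admitted total $\bar s$ is the only extra input and that the outcome is unique. In Section 2, it gives group 1 the bonus $\bar s/(1+x_1)$.

## 4 Unique Stability with Multiple Authorities

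Now let there be finitely many authorities $c$, with capacities $q_c$ and utilities $\xi_c$ that satisfy Assumption 1. We assume that each has a unique optimal allocation in every thick state. This holds if $\xi_c$ is quasi-concave.

An agent has a group, a score at each authority, and a strict ranking of the authorities and an outside option. A market is *regular* if types have a positive density and, for each $c$, every group contains more than $q_c$ agents who rank $c$ first.

Given a matching, the *pool* of $c$ consists of the agents who weakly prefer $c$ to their match. The matching is *stable* if no agent prefers the outside option and each authority's assignment is optimal in its pool. An authority is *substitutable* if enlarging a thick pool with full support never lowers the optimal cutoff of any group.

**Theorem 3.** *Every regular market has a stable matching. Moreover:*

1. *It is unique if all authorities are substitutable.*
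2. *If an authority is not substitutable, there is a regular market with two stable matchings in which the only other authority maximizes its total score.*

The second part applies even to separable and concave utilities. Let $q=1/2$ and $\xi=\bar s-\frac12(x_1-x_2)^2$, and let three groups have constant densities $1$, $1$, and $2$. All optimal cutoffs equal $7/8$. Adding a small measure $\varepsilon$ of group 1 agents near the top changes them to

$$\Big(\tfrac78+\tfrac{7\varepsilon}{12},\ \tfrac78-\tfrac{\varepsilon}{12},\ \tfrac78+\tfrac{\varepsilon}{4}\Big).$$

Group 2's cutoff falls, so this authority is not substitutable. It has a first-best joint APM, but CF's uniqueness theorem does not extend to it.

## 5 Conclusion

In thick markets, and in all markets when bonuses are bounded, CF's preferences are exactly those that a monotone APM serves optimally. Richer rules based on head counts accommodate interactions among groups and kinks, and nothing more. An authority whose willingness to pay for diversity depends on the quality of its class must let priorities respond to that quality.

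One case remains open. When groups can be scarce and bonuses are unbounded, Proposition 1 refutes the natural characterization, and we do not have a replacement in terms of $\xi$. In particular, we do not know whether a first-best monotone APM then forces separability with a possibly non-concave $u$.

## Appendix A: Omitted Proofs

### A.1 Preliminaries

The highest total score of a measure $y\le z_m$ of group $m$ is

$$V_m(y)=\min_{t\in[0,1]}\Big\{ty+\int(s-t)^+\,dF_m(s)\Big\}.$$

It is Lipschitz and, since $F$ has no atoms, strictly concave. Put $V_F(y)=\sum_mV_m(y_m)$. An optimal allocation admits the best agents of each group, so we identify it with its composition. This maximizes $\xi(V_F(y),y)$ over the feasible set $\{y\in\Delta:y\le z\}$.

Call $t\in\mathbb R^{\mathcal M}$ a *cutoff vector* for $x$ if $F_m(\{s>t_m\})=x_m$ for all $m$. Cutoff vectors are the supergradients of $V_F$ at $x$, so

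$$V_F(y)<V_F(x)+t\cdot(y-x)\quad\text{for all feasible }y\ne x.\tag{1}$$

Write $\mathcal O=(0,1)^{\mathcal M}$, $\mathbf 1=(1,\dots,1)$, and $\operatorname{supp}x=\{m:x_m>0\}$. Define

$$X(t)=\arg\max_{y\in\Delta}\xi(t\cdot y,y),\qquad X_u(t)=\arg\max_{y\in\Delta}\{t\cdot y+u(y)\},$$

the first for $t\in[0,1]^{\mathcal M}$ and the second for all $t$. Both have closed graphs, and $X_u(t+r\mathbf 1)=X_u(t)$. A composition $x$ stays in either set when coordinates of $t$ outside $\operatorname{supp}x$ are lowered. We use three further facts.

**Limits.** The formula for $V_m$ also applies to measures with atoms. It is jointly continuous in $y$ and $F$ under weak convergence, and the feasible set is continuous in $z$. By the maximum theorem, limits of optimal compositions are optimal.

**Thinning.** Let $x$ be optimal in $F$, and multiply the density of rejected agents by $1-1/k$. This preserves $V_F(x)$ and strictly lowers $V_F(y)$ for every other $y$ that remains feasible. So $x$ is the only optimum of the thinned states. These converge to $F$, and they are eventually thick if $F$ is.

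**Concave utilities.** For concave $u$, the utility $U=\bar s+u(x)$ has a unique optimum. The constraints are linear, so the Kuhn–Tucker conditions apply: $x$ is optimal if and only if $x\in X_u(t)$ for some cutoff vector $t$ for $x$.

For $x\in\Delta$ and $t\in\mathcal O$, let $F_{x,t}$ denote any state in which group $m$ has mass $x_m$ on $(t_m,1)$ and mass $2q$ on $(0,t_m)$, with positive density on each of these intervals that carries mass. It is thick. The cutoff vectors for $x$ are the $t'\ge t$ that equal $t$ on $\operatorname{supp}x$. Hence, for concave $u$,

$$x\text{ is optimal for }\bar s+u\text{ in }F_{x,t}\iff x\in X_u(t).\tag{2}$$

**Lemma 1.** *Let $U$ be separable and concave. If the $U$-optimum is $\xi$-optimal in a dense subset of the thick states, then $\xi$ and $U$ are equivalent in thick states. The same holds with all states in place of thick states.*

*Proof.* By taking limits, the $U$-optimum is $\xi$-optimal throughout the class. Let $x$ be any $\xi$-optimum in $F$. It is the only $\xi$-optimum of the thinned states, so it is their $U$-optimum. In the limit it is the $U$-optimum in $F$. ∎

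**Lemma 2.** *Let a count rule be first-best in two full-support states $F$ and $F'$, and let it implement composition $x$ in $F$. If $x$ has a common cutoff vector $t$ in both states, then $x$ is optimal in $F'$.*

*Proof.* The implemented set is optimal in $F$, so it differs from $\{(s,m):s>t_m\}$ by a null set. It therefore has composition $x$ in $F'$, and the rule implements it there too. ∎

### A.2 Proof of Theorem 1, Part 1

For concave $u$, take all pairs $(\{(s,m):s>t_m\},x)$ with $t\in\mathbb R^{\mathcal M}$ and $x\in X_u(t)$. By the Kuhn–Tucker conditions, this count rule is first-best for $\bar s+u(x)$ in all states. This proves sufficiency. For necessity, suppose that a count rule is first-best in thick states.

**Claim 1.** *If $x$ is optimal in a thick state $F$, it has a cutoff vector $t\in[0,1]^{\mathcal M}$ with $x\in X(t)$.*

*Proof.* First suppose that $F$ has full support and that the rule implements $x$. Let $t\in(0,1]^{\mathcal M}$ be the cutoff vector. Concentrate group $m$ near $t_m$, keeping full support and the masses on each side of $t_m$. By Lemma 2, $x$ remains optimal. In the limit the frontier $V_F(y)$ becomes $t\cdot y$, so $x\in X(t)$.

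Next suppose that $x$ is the only optimum in $F$. Approximate $F$ by thick states with full support. The implemented compositions converge to $x$, and a subsequence of their cutoff vectors converges to some $t$. Since $F$ has no atoms, $t$ is a cutoff vector for $x$. Since $X$ has a closed graph, $x\in X(t)$.

The general case follows by thinning and taking the same limit. ∎

**Claim 2.** *If $t\in\mathcal O$ and $0<r<\min_mt_m$, then $X(t)\subseteq X(t-r\mathbf 1)$.*

*Proof.* Let $x\in X(t)$. Choose $F=F_{x,t-r\mathbf 1}$ so that, for $m\in\operatorname{supp}x$, the agents above the cutoff $t_m-r$ have mean score $t_m$. Then $V_F(x)=t\cdot x$, and (1) gives

$$V_F(y)\le t\cdot x+(t-r\mathbf 1)\cdot(y-x)=t\cdot y.$$

So $x$ is optimal in $F$. By Claim 1, $x\in X(t')$ for some $t'\ge t-r\mathbf 1$ with equality on $\operatorname{supp}x$. Lowering the other coordinates proves the claim. ∎

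**Claim 3.** *Let $\delta>0$. Let $t^0,\dots,t^N=t^0$ lie in $[\delta,1-\delta]^{\mathcal M}$, with $\sum_i\|t^{i+1}-t^i\|_\infty<\delta/2$. If $x^i\in X(t^i)$ and $x^N=x^0$, then $\sum_i t^i\cdot(x^{i+1}-x^i)\le0$.*

*Proof.* Set $r_0=\delta/2$ and $r_{i+1}=r_i+(t^{i+1}-t^i)\cdot x^{i+1}/q$. Every $r_i$ lies in $(0,\delta)$. Put $S_i=(t^i-r_i\mathbf 1)\cdot x^i$. By construction, $S_{i+1}=(t^i-r_i\mathbf 1)\cdot x^{i+1}$.

Claim 2 now gives $\xi(S_i,x^i)\ge\xi(S_{i+1},x^{i+1})$ for each $i$. Hence $\xi(S_0,x^0)\ge\xi(S_N,x^0)$, so $S_N\le S_0$. The sum in the claim equals $S_N-S_0$. ∎

**Claim 4.** *There is a bounded $\pi:\mathcal O\to\mathbb R$ such that $\pi(t')\ge\pi(t)+x\cdot(t'-t)$ for all $t,t'\in\mathcal O$ and $x\in X(t)$.*

*Proof.* We follow Archer and Kleinberg (2014). Claim 3 with two points gives $(t'-t)\cdot(x'-x)\ge0$ for nearby $t,t'$ and any $x\in X(t)$, $x'\in X(t')$. By subdividing a segment, the function

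$$\alpha\mapsto(t'-t)\cdot x\big(t+\alpha(t'-t)\big)$$

is nondecreasing on $[0,1]$ for all $t,t'\in\mathcal O$ and every selection $x(\cdot)$ from $X$. Fix a selection and let $\mathcal I(t,t')$ be the integral of this function. Then $\mathcal I(t,t')\ge x\cdot(t'-t)$ for every $x\in X(t)$.

Summation by parts turns Claim 3 into $\sum_i(t^{i+1}-t^i)\cdot x^{i+1}\ge0$, which is a Riemann sum for the line integral. So the integral around any small triangle in $[\delta,1-\delta]^{\mathcal M}$ is nonnegative in both directions, and hence zero. Every triangle in $\mathcal O$ can be cut into such triangles for some $\delta$. Thus, for fixed $t^\circ$, the function $\pi(t)=\mathcal I(t^\circ,t)$ satisfies $\pi(t')-\pi(t)=\mathcal I(t,t')$. It is bounded because $\Delta$ is. ∎

Define $u(y)=\inf_{t\in\mathcal O}\{\pi(t)-t\cdot y\}$, which is finite and concave. If $t\in\mathcal O$ and $x\in X(t)$, Claim 4 shows that the infimum defining $u(x)$ is attained at $t$. Therefore $t\cdot x+u(x)=\pi(t)\ge t\cdot y+u(y)$ for all $y$. That is, $X(t)\subseteq X_u(t)$.

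Let $x$ be $\xi$-optimal in a thick state whose scores are bounded away from 1. Take $t$ from Claim 1. Thickness gives $t_m>0$ for all $m$. We have $t_m<1$ on $\operatorname{supp}x$, and elsewhere we may lower $t_m$ to the group's top score. Then $t\in\mathcal O$ and $x\in X_u(t)$, so $x$ is the optimum of $\bar s+u$. Lemma 1 completes the proof. ∎

### A.3 Proof of Theorem 1, Part 2

Sufficiency is CF's Theorem 1, and also follows from Proposition 2. For necessity, let $A$ be monotone and first-best in thick states. By part 1, $\xi$ is equivalent in those states to $\bar s+u(x)$ with $u$ concave.

For a priority level $a\in\mathbb R$, define

$$T_m(y,a)=\sup\{s\in[0,1]:A_m(y,s)\le a\},\qquad\sup\emptyset=0.$$

This is nondecreasing in $y$ and $a$. It is continuous in $a$, because $A_m(y,\cdot)$ is strictly increasing. Write $T(x,a)=(T_m(x_m,a))_m$.

**Claim 5.** *For $t\in\mathcal O$, we have $x\in X_u(t)$ if and only if, for some $a$, $t\le T(x,a)$ with equality on $\operatorname{supp}x$.*

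*Proof.* Given such an $a$, the types with $A_m(x_m,s)>a$ have composition $x$ in $F_{x,t}$. So $A$ implements this set, and (2) gives $x\in X_u(t)$.

Conversely, if $x\in X_u(t)$, then $A$ implements the optimum $x$ in $F_{x,t}$. Let $a$ be the supremum of the priorities of rejected types. Almost all scores below $t_m$ are rejected, so $T_m(x_m,a)\ge t_m$. If $x_m>0$, almost all scores above $t_m$ are admitted. By strict monotonicity, all of them have priority above $a$, so equality holds. ∎

We use the following notation.

- $J_m(a)$ is the interval of $y\in[0,q]$ such that $T_m(y,a)>0$ and either $T_m(y,a)<1$ or $y=0$.
- $R(a)=\Delta\cap\prod_mJ_m(a)$ is the convex set of compositions attainable at level $a$.
- $I(x)=\{a:x\in R(a)\}$ is an open interval.
- $K(a)=\{m:T_m(0,a)<1\}$ is the set of groups in play. It shrinks as $a$ rises.

If $x\in R(a)$, then $K(a)=\{m:T_m(x_m,a)<1\}\supseteq\operatorname{supp}x$. The level in Claim 5 belongs to $I(x)$.

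**Claim 6.** *If $a\le a'$ lie in $I(x)$, there is $r\ge0$ with $T_m(x_m,a')=\min\{T_m(x_m,a)+r,1\}$ for all $m$.*

*Proof.* Write $g=T(x,\cdot)$ and fix $k\in\operatorname{supp}x$. It suffices to show that $g_m-g_k$ is constant near each $a\in I(x)$ with $m\in K(a)$.

Take $a_1,a_2$ near $a$. Let $t\in\mathcal O$ equal $g(a_1)$ on $K(a)$ and $1/2$ elsewhere. By Claim 5, $x\in X_u(t)=X_u(t+r\mathbf 1)$. So, for all $r$ in a fixed neighborhood of zero, there is a level $a_r$ with $g(a_r)\ge t+r\mathbf 1$ and equality at $k$.

If $r<g_k(a_2)-g_k(a_1)$, then $a_r<a_2$, and hence $g_m(a_2)\ge g_m(a_1)+r$. Therefore $g_m(a_2)-g_m(a_1)\ge g_k(a_2)-g_k(a_1)$. Exchanging $a_1$ and $a_2$ gives equality. ∎

We will construct bounded nonincreasing functions $b_m$ such that, whenever $x\in R(a)$, there is a number $\nu$ with

$$T_m(x_m,a)+b_m(x_m)\le\nu\quad\text{for all }m,\text{ with equality on }\operatorname{supp}x.\tag{3}$$

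By Claim 6, if (3) holds for $x$ at one level, it holds at all higher levels in $I(x)$. To *extend* a monotone function from an interval will mean to set it equal to its supremum on the left and its infimum on the right.

**Step 1: A common scale.** Let $x^*$ maximize $u$ on $\Delta$, and put $L=I(x^*)$. Fix $k\in\operatorname{supp}x^*$ and define $\lambda(a)=T_k(x_k^*,a)$. We show that $I(x)\subseteq L$ for every $x$.

For $r\in(0,1)$ we have $x^*\in X_u(r\mathbf 1)$. Claim 5 gives $a_r\in L$ with $T(x^*,a_r)\ge r\mathbf 1$ and equality on $\operatorname{supp}x^*$. Let $x\in R(a)$.

- Some $m\in\operatorname{supp}x$ has $x_m\ge x_m^*$. Then $T_m(x_m^*,a)<1$, so $a<a_r$ for $r$ near 1.
- Some $n\in\operatorname{supp}x^*$ has $x_n\le x_n^*$. Then $T_n(x_n^*,a)>0$, so $a>a_r$ for $r$ near 0.

Hence $a\in L$. In particular, every nonempty $R(a)$ contains $x^*$.

**Step 2: At least three groups in play.** Let $L_3=\{a\in L:|K(a)|\ge3\}$. This is an open initial subinterval of $L$. Assume in this step that it is nonempty.

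For $a\in L_3$ and $x\in R(a)$, we claim that $\lambda(\cdot)-T_m(x_m,\cdot)$ is constant near $a$ for each $m\in K(a)$. This holds for $x^*$ by Claim 6. We can move from $x^*$ to $x$ by finitely many transfers between two groups, keeping each coordinate between $x_m^*$ and $x_m$, and thus staying in $R(a)$. Each transfer leaves some coordinate in $K(a)$ unchanged. Claim 6 passes the property from that coordinate to the others.

Let $P_m(a)$ be the projection of $R(a)$ on coordinate $m$. For fixed $y$, the levels with $y\in P_m(a)$ form an interval. To see this, let $x\in R(a_1)$ and $x'\in R(a_2)$ have $x_m=x_m'=y$, and let $a_1<a<a_2$. Then $y\in J_m(a)$. Each other $J_n(a)$ is nonempty by Step 1. By monotonicity of $T_n$, it contains a point at most $x_n$ and a point at least $x_n'$. So the interval $\sum_{n\ne m}J_n(a)$ contains $q-y$, and $y\in P_m(a)$.

It follows that

$$b_m(y)=\lambda(a)-T_m(y,a),\qquad a\in L_3,\ m\in K(a),\ y\in P_m(a),$$

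does not depend on $a$. Its domain $P_m$ is a union of intervals containing $x_m^*$. It is nonincreasing on each of them, and hence on $P_m$. Extend it to $\mathbb R$. If $m\notin K(a)$ for all $a\in L$, set $b_m\equiv-1$.

We also have

$$1+b_m(0)\le\lambda(a)\quad\text{whenever }a\in L\text{ and }m\notin K(a).\tag{4}$$

This is clear if $m$ is never in play. Otherwise $m\in K(a')$ for some $a'\in L_3$ below $a$, and $x_m^*=0$. Claim 6 at $x^*$ then gives $1\le T_m(0,a')+\lambda(a)-\lambda(a')=\lambda(a)-b_m(0)$.

Thus (3) holds for $a\in L_3$ with $\nu=\lambda(a)$, and with equality on all of $K(a)$.

**Step 3: At most two groups in play.** Suppose that $L_3\ne L$. Label the groups so that $K(a)\subseteq\{1,2\}$ on $L\setminus L_3$. Write $\hat x(y)=(y,q-y,0,\dots,0)$, so that $x^*=\hat x(x_1^*)$. Define

$$d(y)=T_2(q-y,a)-T_1(y,a)\quad\text{whenever }\hat x(y)\in R(a)\text{ and }\{1,2\}\subseteq K(a).$$

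By Claim 6 this does not depend on $a$. As in Step 2, $d$ is nonincreasing on a union of intervals containing $x_1^*$.

First let $L_3$ be empty. If only one group is ever in play on $L$, give it $b_m\equiv0$ and give the others $b_m\equiv-1$. Otherwise let $b_1$ be the extension of $d$, let $b_2\equiv0$, and let the other $b_m\equiv-1$. Then (3) holds with $\nu=T_2(x_2,a)$ when $K(a)=\{1,2\}$. At higher levels $R(a)=\{x^*\}$, which inherits (3).

Now let $L_3$ be nonempty, and put $\bar a=\sup L_3\in L\setminus L_3$. Any $x$ for which $I(x)$ meets $L_3$ inherits (3). Take any other $x\in R(a)$. Then $a>\bar a$ and $x\notin R(\bar a)$, so $T_j(x_j,\bar a)=0$ for some $j\in\{1,2\}$. Say $j=1$. Then $x_1<x_1^*$ and $x_2>x_2^*$, so $K(a)=\{1,2\}$.

Let $Y=\{y\le x_1^*:T_1(y,\bar a)>0\}$, an interval lying above $x_1$. For $y\in Y$, the point $\hat x(y)$ lies between $x$ and $x^*$, so it belongs to $R(a)$. Its cutoffs at $\bar a$ are positive, so it belongs to $R(\bar a)$, and hence to $R(a')$ for $a'\in L_3$ near $\bar a$. Conversely, every composition $x'$ attainable at a level in $L_3$ has $T_1(x_1',\bar a)>0$ and $x_2'\le q-x_1'$. Therefore

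$$P_1\cap[0,x_1^*]=Y,\qquad P_2\cap[x_2^*,q]=q-Y.$$

For $y\in Y$ we have

$$b_1(y)=b_2(q-y)+d(y),\qquad b_2(q-y)=\lambda(\bar a)-T_2(q-y,\bar a).$$

Let $\beta=\inf_{P_2}b_2$, which is the value of $b_2$ to the right of $P_2$. Redefine $b_1(y)=\beta+d(y)$ on the part of the domain of $d$ to the left of $Y$, and extend again. The function $b_1$ remains nonincreasing, because $d$ is nonincreasing and $b_2(q-y)\to\beta$ at the left end of $Y$.

Put $\nu=T_2(x_2,a)+\beta$. Then (3) holds with equality for groups 1 and 2. Moreover,

$$\beta=\lambda(\bar a)-\sup_{y\in Y}T_2(q-y,\bar a)\ge\lambda(\bar a)-T_2(x_2,a).$$

So $\nu\ge\lambda(\bar a)$, and (4) gives (3) for the remaining groups. The case $j=2$ is symmetric and changes $b_2$ only to the left of $P_2$. Neither change affects a value used elsewhere.

**Step 4: Equivalence and differentiability.** Let $\tilde u(x)=\sum_m\int_0^{x_m}b_m$, a sum of concave functions. Claim 5 and (3) give $X_u(t)\subseteq X_{\tilde u}(t)$ on $\mathcal O$. As at the end of Section A.2, Lemma 1 shows that $\bar s+\tilde u$ is equivalent to $\bar s+u$ in thick states. By (2), $X_{\tilde u}=X_u$ on $\mathcal O$.

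It remains to show that each $b_m$ is continuous. Extension creates no jumps, so suppose that $b_m$ jumps at $y$ within the interval on which we gave it a formula. There is then $x\in R(a)$ with $x_m=y$, $m\in K(a)$, and $|K(a)|\ge2$, for which (3) holds with equality on $K(a)$. Let $t\in\mathcal O$ equal $T(x,a)$ on $K(a)$ and $1/2$ elsewhere.

- If $b_m(y+)<b_m(y)$, then $y<q$ and $x\in X_{\tilde u}(t+\varepsilon e_m)$ for small $\varepsilon>0$. Claim 5 gives a level at which the cutoff of $m$ is higher than at $a$, while that of another group in $\operatorname{supp}x$ is unchanged.
- If $b_m(y-)>b_m(y)$, then $y>0$ and $x\in X_{\tilde u}(t-\varepsilon e_m)$ for small $\varepsilon>0$. Claim 5 gives a level at which the cutoff of $m$ is lower than at $a$, while that of another group in $K(a)$ is not.

Both contradict Claim 6. Hence $\bar s+\tilde u$ is a CF utility. ∎

### A.4 Proof of Theorem 2

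The rules used for sufficiency in Theorem 1 are first-best in all states. For necessity, let a count rule be first-best in all states. Let $U=\bar s+u(x)$ be any separable and concave utility that is equivalent to $\xi$ in thick states. By Theorem 1, it suffices to show that $U$ is equivalent to $\xi$ in all states.

By (2), any $x\in X_u(t)$ with $t\in\mathcal O$ is $\xi$-optimal in every $F_{x,t}$. Concentrating these states near $t$ gives $X_u(t)\subseteq X(t)$. We next show that, for all $\tau\in\mathbb R^{\mathcal M}$,

$$x\in X_u(\tau)\text{ and }x_m>0\implies\tau_m\ge\max_n\tau_n-\kappa.\tag{5}$$

For $\tau\in\mathcal O$ this follows from $x\in X(\tau)$ and bounded bonuses. Otherwise, replacing group $m$ by the group with the largest $\tau_n$ would strictly raise utility.

For general $\tau$, fix $\kappa'\in(\kappa,1)$ and put $\tau'_m=\max\{\tau_m,\max_n\tau_n-\kappa'\}$. A translate of $\tau'$ lies in $\mathcal O$, so (5) holds for $\tau'$. Elements of $X_u(\tau')$ therefore use only groups with $\tau'_m=\tau_m$. Since $\tau\le\tau'$, the two maximization problems have the same value and $X_u(\tau)\subseteq X_u(\tau')$. This proves (5).

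Let $F$ have full support, let $x$ be its $U$-optimum, and let $\tau$ be a cutoff vector with $x\in X_u(\tau)$. We construct a full-support state $F'$ in which $\tau$ is a cutoff vector for $x$ and $x$ is the only $\xi$-optimum. Lemma 2 then shows that $x$ is $\xi$-optimal in $F$, and Lemma 1 finishes the proof.

If every $\tau_m>0$, add agents below the cutoffs until the state is thick. Then $x$ is still the $U$-optimum, so it is the only $\xi$-optimum.

If some $\tau_j\le0$, then $x_j>0$, and (5) gives $\max_n\tau_n\le\kappa<1$. So every $x_m$ is positive, and by (5) the coordinates of $\tau$ differ by at most $\kappa$. Choose $r$ with $t=\tau+r\mathbf 1\in\mathcal O$, which forces $r>0$. Form $F'$ by redistributing the admitted agents of group $m$ over $(\max\{\tau_m,0\},1)$, with positive density and mean $t_m$. By (1), every feasible $y\ne x$ satisfies

$$V_{F'}(y)<t\cdot x+\tau\cdot(y-x)=t\cdot y.$$

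Since $V_{F'}(x)=t\cdot x$ and $x\in X_u(t)\subseteq X(t)$, the composition $x$ is the only $\xi$-optimum in $F'$. ∎

### A.5 Proof of Proposition 1

Let $q=1$. Let $\psi$ equal 1 on $(-\infty,\frac12]$, equal 0 on $[\frac35,\infty)$, and be linear in between. We use the uniqueness statement in Proposition 2, whose proof is independent.

We also use one observation. Let $\bar s+v(x)$ be equivalent to $\xi$ in all states, and take a segment of $\Delta$ along which only groups $m$ and $n$ vary. Suppose that each point $x$ on it is optimal whenever these groups have cutoffs $t_m(x),t_n(x)\in(0,1)$ and the third group has exactly its admitted mass. Concentrating scores near the cutoffs shows that $t_n(x)-t_m(x)$ is a supergradient of $v$ in direction $e_m-e_n$. If it is also the derivative of a continuously differentiable function along the segment, then $v$ equals that function up to a constant there.

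**Part 1.** Let $\xi=\bar s+u(x)$, where

$$u(x)=\tfrac35(x_1-x_3)+\tfrac1{20}x_3(x_3+2x_2).$$

Consider the continuous monotone APM

$$A_1(y,s)=s+\tfrac35,\qquad A_2(y,s)=s-\tfrac1{10}y\,\psi(s),\qquad A_3(y,s)=s-\tfrac35.$$

By the first-order conditions, any optimum has a cutoff vector

$$\big(\sigma+\tfrac{x_3}{10}-\tfrac35,\ \ \sigma,\ \ \sigma+\tfrac35-\tfrac{x_2}{10}\big)$$

for some $\sigma\in\mathbb R$. Put $a=\sigma-x_2\psi(\sigma)/10$. The types with priority above $a$ have cutoffs $(a-\frac35,\sigma,a+\frac35)$.

If $\sigma\le\frac12$, the third cutoffs coincide and both first cutoffs are nonpositive. If $\sigma>\frac12$, both third cutoffs exceed 1, so $x_3=0$. The first cutoffs are then equal when $\sigma\ge\frac35$, and both negative otherwise. Thus $A$ implements every optimum. It implements only one allocation, so it is first-best.

Let $\bar s+v(x)$ be equivalent to $\xi$. Apply the observation to each segment with $x_1$ fixed, using $(t_2,t_3)=(\frac15+\frac{x_2}{10},\frac45)$. Apply it also to the edge $x_3=0$, using $(t_1,t_2)=(\frac15,\frac45)$. In each case the gap between the cutoffs is the derivative of $u$. So $v-u$ is constant on $\Delta$. Since $u$ is strictly convex along the edge $x_2=0$, the function $v$ is not concave.

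**Part 2.** Let $\chi(y)=\min\{10y,\frac1{20}\}$ and $g(y)=((y-\frac35)^+)^2$. Define

$$v_0(x)=\tfrac9{10}(x_1-x_3)-\chi(x_1)g(x_3),\qquad w=\bar s+v_0(x),\qquad\xi=w+\chi(x_1)\psi(w).$$

For fixed $x_1$, the slope of $\xi$ in $w$ lies in $[\frac12,1]$, so Assumption 1 holds. Consider the joint APM

$$A_1=s+\tfrac9{10},\qquad A_2=s,\qquad A_3=s-\tfrac9{10}-\chi(x_1)g'(x_3).$$

We check that, at an optimum and up to null sets, no rejected agent has higher priority than an admitted one. This is clear within each group.

*Groups 2 and 3.* A small exchange leaves $x_1$ fixed and changes $w$ at a rate equal to the difference in priorities. So the optimum respects these priorities.

*Groups 1 and 3.* Group 1 always has higher priority. Replacing group 3 agents by group 1 agents changes $w$ at a rate of at least $\frac45-\chi'g$. Where $\chi'g=0$, this raises $\xi$. Where $\chi'g>0$, we have $x_1\le\frac1{200}$ and $x_3>\frac35$. Then $w<\frac12$ and $\psi=1$, so $\xi$ rises at a rate of at least $\frac45+\chi'(1-g)>0$. Hence $x_3>0$ only if all of group 1 is admitted.

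*Groups 1 and 2.* Suppose that rejected group 1 agents outrank admitted group 2 agents. Then $x_3=0$, and an exchange raises $w$ without lowering $\chi$, so it raises $\xi$. Suppose instead that rejected group 2 agents outrank admitted group 1 agents. Their scores exceed $\frac9{10}$, so $x_3=0$ and $w\ge\frac9{10}$. There $\xi=w$, and an exchange again raises $\xi$.

Thus $A$ implements every optimum. Any allocation it implements has $x_3=0$ or $x_1=z_1$. That allocation is therefore also implemented by the continuous monotone APM obtained by replacing $\chi(x_1)$ with $\chi(z_1)$. So it is unique, and $A$ is first-best.

Let $\bar s+v(x)$ be equivalent to $\xi$. Apply the observation to the segments with $x_1$ fixed, using $t_2=\frac1{50}$ and $t_3=t_2+\frac9{10}+\chi(x_1)g'(x_3)$. Apply it to the edge $x_3=0$, using $(t_1,t_2)=(\frac1{20},\frac{19}{20})$. This shows that $v-v_0$ is constant on $\Delta$.

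Now let $\varepsilon=\frac1{200}$. Consider states with mass $\varepsilon$ of group 1 near score 0, no group 2, and mass 1 of group 3 near score 1. The optimum is $(\varepsilon,0,1-\varepsilon)$, so $v(\varepsilon,0,1-\varepsilon)-v(0,0,1)\ge\varepsilon$. But this difference equals

$$\tfrac95\varepsilon-\tfrac1{20}(0.395)^2<0.002<\varepsilon,$$

a contradiction. ∎

### A.6 Proof of Proposition 2

**Part 1.** Given $x$, the utility $W_A$ is uniquely maximized by admitting the best agents of each group. Then $Q_m$ is the pool's decreasing quantile function, and $y\mapsto A_m(y,Q_m(y))$ is strictly decreasing. So $W_A$ is a continuous, strictly concave function of $x$ and has a unique maximizer.

Since $A$ is continuous, the Kuhn–Tucker conditions say that there is a level $a$ with the following property. Evaluated at $x$, priorities are at least $a$ for almost all admitted agents and at most $a$ for almost all rejected agents. Ties have measure zero. These conditions therefore hold exactly when $A$ implements the allocation, up to a null set.

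**Part 2.** Let $(\bar s,x)$ be optimal and let $y$ be feasible. Concavity of $V_F$ and optimality along the segment from $x$ to $y$ give

$$\nabla\xi(\bar s,x)\cdot\big(V_F(y)-\bar s,\;y-x\big)\le0.$$

So the optimum maximizes the sum of admitted priorities, and is therefore implemented.

Conversely, let an allocation with outcome $(\bar s,x)$ be implemented. Any essentially different allocation has a strictly smaller sum of those priorities. Its outcome satisfies $\nabla\xi(\bar s,x)\cdot(\bar s'-\bar s,x'-x)<0$, so it is strictly worse by quasi-concavity. ∎

### A.7 Proof of Theorem 3

Given cutoffs $t=(t_{m,c})$ in $[0,1]$, let $F_c(t)$ be the pool of agents who prefer $c$ to the outside option and to every other authority whose cutoff they clear. This pool is thick and has full support. It is continuous and nondecreasing in $t$. Let $\Phi_c(t)\in(0,1]^{\mathcal M}$ be the cutoff vector of its unique optimal allocation. The map $\Phi=(\Phi_c)_c$ is continuous by the maximum theorem and full support.

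In a stable matching, each authority admits the agents in its pool who clear its cutoffs. So each agent gets her favorite option among those she clears. Stable matchings thus correspond one-to-one to fixed points of $\Phi$, and Brouwer's theorem gives existence.

**Part 1.** Substitutability makes $\Phi$ nondecreasing. Let $t$ and $t'$ be fixed points, and let $\bar t$ be their coordinatewise maximum. Then $\Phi(\bar t)\ge\bar t$, so at least $q_c$ agents choose $c$ under cutoffs $\bar t$. Hence at least $\sum_cq_c$ agents clear an acceptable authority under $\bar t$, while exactly $\sum_cq_c$ do under $t$. By full support, raising any cutoff strictly reduces this measure. So $\bar t=t$, and likewise $\bar t=t'$.

**Part 2.** Suppose that $c$ is not substitutable. Then there are thick full-support pools $F\le F'$, with optimal cutoff sets $\mu$ and $\mu'$, such that $F(\mu'\setminus\mu)>0$. Let $B$ be the restriction of $F'-F$ to $\mu'$, and let $|B|$ be its mass. The set $\mu'$ is also optimal in $F+B$. Since $F(\mu)=q_c=F(\mu')+|B|$,

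$$F(\mu\setminus\mu')=|B|+F(\mu'\setminus\mu)>|B|.\tag{6}$$

Add an authority $c'$ that maximizes its total score. We arrange for its common cutoff to be $\frac13$ in one stable matching and $\frac23$ in another. The market contains five populations, each with a density:

1. A mass $\eta>0$ spread with full support over all types.
2. Agents distributed as $F$ at $c$, who rank $c$ first and $c'$ second.
3. Agents distributed as $B$ at $c$, who rank $c'$ first and $c$ second, with scores at $c'$ in $(\frac13,\frac23)$.
4. A mass $D$ who accept only $c'$, with scores there in $(\frac13,\frac23)$.
5. A large mass in every group who accept only $c'$, with scores there below $\frac13$.

Under the two cutoffs of $c'$, the pools of $c$ are $F$ and $F+B$, each plus a mass of at most $\eta$. They do not depend on $D$ or on population 2's scores at $c'$. Their optimal cutoff sets $\mu_\eta$ and $\mu'_\eta$ converge in measure to $\mu$ and $\mu'$ as $\eta\to0$.

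Give a member of population 2 a score at $c'$ above $\frac23$ if she lies in $\mu_\eta\setminus\mu'_\eta$, and below $\frac13$ otherwise. Demand for $c'$ is then $|B|+D+O(\eta)$ at cutoff $\frac13$, and $F(\mu_\eta\setminus\mu'_\eta)+O(\eta)$ at cutoff $\frac23$. By (6), for small $\eta$ we can choose $D>0$ to make these equal.

Let $q_{c'}$ be the common value, and make population 5 large enough for the market to be regular. Both cutoff profiles are fixed points of $\Phi$, so the market has two stable matchings. ∎
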